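# A completely positive hybrid master equation with bounded error for conical intersection dynamics in slow, strongly coupled environments

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a hybrid master equation for a molecule relaxing in a slow, strongly coupled environment, and prove a bound on its error. Frozen-mode methods split the bath by frequency and neglect the response of its slow part. We split it in time, so that the slow part is exactly a classical signal that is measured from the molecule and fed back to it. For a Debye bath we find this partition in closed form. Eliminating the short-lived remainder gives a completely positive stochastic equation with no auxiliary quantum modes and no splitting frequency. For reorganization energy $E_r$, cutoff $\omega_c$, inverse temperature $\beta$ and coupling operator $s$, its trace-distance error at time $t$ is at most $\beta^2E_r\omega_c\|s\|^2(1/16+\sqrt{t/\beta})$, for every molecular Hamiltonian. The equation is therefore asymptotically exact over the whole solvent relaxation as $\omega_c\to0$, at any fixed $E_r$. In this limit the expansion parameter of weak-coupling master equations diverges, and we show that frozen-mode methods retain a finite error. All results are analytical.

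## I. Introduction

A photoexcited molecule can pass through a conical intersection in tens of femtoseconds, while its solvent takes far longer to rearrange [1]. A reduced description must then handle electronic gaps much larger than $k_BT$, together with a bath that is neither weak nor Markovian. The quantum yield depends on how that bath removes energy and coherence.

One class of methods enlarges the state until the bath memory is contained in it. It includes the hierarchical equations of motion [2], their stochastic variants [3], and tensor network influence functionals, for which complexity bounds are now available [4]. These methods can be converged, but they multiply an already large vibronic space by an auxiliary one.

A second class propagates only the molecular density matrix. Completely positive equations with rigorous error bounds were obtained by Mozgunov and Lidar [5] and by Nathan and Rudner [6]. Recent work gives time-uniform estimates [7] and, without positivity, exponential accuracy at weak coupling [8]. These bounds need the relaxation rate times the bath correlation time to be small. For a slow Debye bath that product is of order $E_r\|s\|^2/\beta\omega_c^2$, which diverges as $\omega_c\to0$. Förster and polaron theories allow strong coupling, but expand in part of the molecular Hamiltonian.

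Hybrid methods aim to keep the cost of the second class at stronger coupling. Slow modes have been treated by Ehrenfest dynamics [9], or frozen and combined with the second-order time-convolutionless equation (TCL2-FM) [10]. Schile and Limmer [11] brought TCL2-FM to conical intersections and found excellent agreement with exact results for pyrazine. Their method has no error bound and can lose positivity. Its splitting frequency $\omega^*$ is chosen by hand, and its frozen modes cannot dissipate energy.

Completely positive classical–quantum dynamics can be built from measurement and feedback [12,13]. Layton and Miller [14] constructed such dynamics with detailed balance, starting from consistency requirements. Recent papers obtain hybrid equations from decohering open systems [15] or use them to embed Gaussian baths in auxiliary quantum and classical variables [16].

In this paper we derive a measurement-feedback equation from the microscopic model and bound its error. To our knowledge, it is the first master equation on the molecular Hilbert space alone that is proved accurate for arbitrary Hamiltonians in the slow, strongly coupled limit. We borrow the white-noise factorization of the bath from Refs. [6,17], and its division into a memory and a monitored output from Diósi [17] (see also Ref. [18]). The new ingredients are a closed-form factorization whose long tail is purely classical, and an error analysis that treats this tail to all orders.

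Section II constructs the equation. Section III compares it with the exact dynamics and with frozen modes. Section IV treats quantum yields, and Sec. V concludes. The longer proofs are in the appendices.

## II. Theory

### A. Model

Set $\hbar=1$. As in Ref. [11], the system contains the electronic states and the tuning and coupling modes, in a basis of $N$ states. In the interaction picture of the baths,

$$H(t)=H_S(t)+\sum_n s_nB_n(t). \tag{1}$$

The $s_n$ are Hermitian. The Hamiltonian $H_S(t)$ is arbitrary and may include instantaneous pulses. The baths are harmonic, mutually independent, and initially in equilibrium and uncorrelated with the system. Their correlation functions are

$$C_n(t)=\frac1\pi\int_0^\infty d\omega\,J_n(\omega)\left[\coth(\beta\omega/2)\cos\omega t-i\sin\omega t\right]. \tag{2}$$

By Wick's theorem, the reduced state $\sigma(t)$ depends on the baths only through the $C_n$ [19]. We may therefore use any Gaussian field with these correlations.

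### B. System bath partitioning

Take bosonic fields in their vacuum, with $[a_n(u),a_m^\dagger(u')]=\delta_{nm}\delta(u-u')$, and write

$$B_n(t)=\int du\,\left[G_n(t-u)a_n^\dagger(u)+G_n^*(t-u)a_n(u)\right]. \tag{3}$$

With $J_n$ extended as an odd function, this reproduces Eq. (2) if

$$|\hat G_n(\omega)|^2=\frac{2J_n(\omega)}{1-e^{-\beta\omega}},\qquad \hat G_n(\omega)=\int dt\,G_n(t)e^{-i\omega t}. \tag{4}$$

The phase of $\hat G_n$ is free. We call a kernel $G_n\in L^2$ *admissible* if it satisfies Eq. (4) and is **real for $t>0$**. For $v>0$ put $k_n(v)=G_n(v)$ and $f_n(v)=G_n(-v)$. Then $B_n=Y_n+F_n$, with

$$Y_n(t)=\int_{-\infty}^t k_n(t-u)\,dW_n(u),\qquad F_n(t)=\int_t^\infty du\,\left[f_n(u-t)a_n^\dagger(u)+\text{h.c.}\right], \tag{5}$$

where $dW_n=(a_n+a_n^\dagger)du$.

The quadratures $W_n$ commute among themselves, and in the vacuum they are independent Wiener processes. After time $u$, the field at $u$ enters $H$ only through $dW_n(u)$. It can thus be measured at time $u$ without changing $\sigma$. The record drives the classical solvent coordinate $Y_n$, and only $F_n$ remains quantum. No approximation has been made.

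Admissible kernels exist for a wide class of baths (Appendix A). They are useful when $f_n$ is small and short-ranged, however long-ranged $k_n$ may be. Consider the Debye form used for pyrazine in Ref. [11], $J(\omega)=2E_r\omega_c\omega/(\omega^2+\omega_c^2)$. Let

$$\kappa=2\pi/\beta,\qquad b=\omega_c/\kappa,\qquad c^2=4E_r\omega_c/\beta .$$

Appendix A shows that Eq. (4) is solved exactly by

$$k(v)=\frac{c\,\exp\left(-b\operatorname{arccosh}e^{\kappa v}\right)}{\sqrt{1-e^{-2\kappa v}}},\qquad f(v)=\frac{-ic\,\exp\left(-ib\arccos e^{-\kappa v}\right)}{\sqrt{e^{2\kappa v}-1}}. \tag{6}$$

The classical kernel decays as $e^{-\omega_cv}$. The quantum kernel decays on the thermal time $1/\kappa$, and $\int|f|=c\beta/4$ *decreases* as the bath slows.

The $v^{-1/2}$ singularities reflect the divergence of $C(0)$ for a Debye bath. We remove them by replacing $G$ with

$$G_\Omega(t)=\Omega\int_0^\infty dw\,e^{-\Omega w}G(t+w). \tag{7}$$

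This kernel is admissible for the thermal bath with spectral density $J(\omega)\Omega^2/(\omega^2+\Omega^2)$. Statements about the Debye bath refer to $\Omega\to\infty$.

### C. Hybrid dynamical approach

For a given record, let $U(t)$ be the propagator of $H_S(t)+\sum_nY_n(t)s_n$, and let $S_n(t)=U^\dagger(t)s_nU(t)$. For $u\ge t$ define

$$K_n(t,u)=-i\int_0^tdt'\,f_n(u-t')S_n(t'),\qquad L_n(t)=K_n(t,t), \tag{8}$$

$$\Theta(t)=i\sum_nS_n(t)\int_t^\infty du\,f_n^*(u-t)K_n(t,u),\qquad \Lambda=\frac{\Theta-\Theta^\dagger}{2i}. \tag{9}$$

These operators depend only on the past record. The hybrid dynamics is the Itô equation

$$d\Phi=A\Phi\,dt+\sum_nL_n\Phi\,dW_n,\qquad A=-i\Lambda-\tfrac12\sum_nL_n^\dagger L_n, \tag{10}$$

with $\Phi(0)$ the initial system state. Its prediction is the Wiener average

$$\sigma_h(t)=\mathbb E\left[U|\Phi\rangle\langle\Phi|U^\dagger\right].$$

This map is in Kraus form, so it is completely positive. It preserves the trace because the coefficients are bounded and $A+A^\dagger+\sum_nL_n^\dagger L_n=0$.

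For sampling, the standard change of measure [20] gives normalized trajectories. With $\tilde L_n=UL_nU^\dagger$ and $\tilde\Lambda=U\Lambda U^\dagger$,

$$\begin{aligned}
d\varrho={}&-i\Big[H_S+\sum_nY_ns_n+\tilde\Lambda,\varrho\Big]dt+\sum_n\Big(\tilde L_n\varrho\tilde L_n^\dagger-\tfrac12\{\tilde L_n^\dagger\tilde L_n,\varrho\}\Big)dt\\
&+\sum_n\big(\tilde L_n\varrho+\varrho\tilde L_n^\dagger-m_n\varrho\big)dw_n,\\
dW_n={}&m_n\,dt+dw_n,\qquad m_n=\mathrm{Tr}\big[(\tilde L_n+\tilde L_n^\dagger)\varrho\big].
\end{aligned} \tag{11}$$

The $w_n$ are independent Wiener processes, $W_n=w_n$ for negative times, and $\sigma_h$ is the average of $\varrho$.

The drift $m_n$ carries the response of the solvent. If the system stays in an eigenstate of $s$ with eigenvalue $s_0$, the mean of $Y$ relaxes to $2s_0\,\mathrm{Im}\!\int\! f\int\! k$. For Eq. (6) this tends to $-2E_rs_0$ as $\beta\omega_c\to0$, which is the Stokes shift missing from frozen modes.

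Each time step costs $\mathcal O(N^3)$ per bath, as in TCL2-FM. It also needs a scalar convolution for $Y_n$ and convolutions of stored matrices $S_n$ over a few thermal times.

## III. Comparison with exact dynamics

### A. Error bound

Define

$$\varphi_n(v)=\|s_n\|\,|f_n(v)|,\qquad h_n(v)=\int_v^\infty\varphi_n .$$

Choose numbers $\gamma_n$ and $\tau$ such that

$$h_n(0)\le\gamma_n,\qquad \int_0^\infty h_n\le\tau\gamma_n, \tag{12}$$

and set $\Gamma=\sum_n\gamma_n^2$ and $g=\Gamma\tau$. Here $\Gamma$ is a measurement rate, and $g$ bounds the mean number of quanta in the unmeasured field. The classical kernels enter only through

$$q(w)=\sum_m\|s_m\|^2\int_0^w dv\left(\int_0^v|k_m|\right)^2 .$$

Let $D(t)=\frac12\|\sigma(t)-\sigma_h(t)\|_1$.

**Theorem 1.** *Suppose the kernels are admissible and $g\le1/9$. For every $N$, every $H_S(t)$ and every initial state, including states entangled with a reference,*

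$$D(t)\le g+3\sqrt{g\Gamma t}+5\sqrt g\,\Gamma t. \tag{13}$$

*If also $\int_0^\infty\varphi_nq\le g\gamma_n$ for every $n$, then*

$$D(t)\le g+8\sqrt{g\Gamma t}. \tag{14}$$

The proof is in Appendix B. Equation (13) does not involve $k_n$ at all, so the classical part may be arbitrarily strong and slow.

### B. Non-Markovian bath limit

For Debye baths at a common temperature, put $X=\sum_n\|s_n\|^2E_{r,n}\omega_{c,n}$. Appendix A shows that Eq. (12) holds with

$$\Gamma=\beta X/4,\qquad \tau=\beta\ln2/2\pi . \tag{15}$$

It also shows that the condition for Eq. (14) holds when $\tau$ is enlarged to $\beta/4$. Substitution gives our main result.

**Corollary 2.** *For Debye baths with $\beta^2X\le1$,*

$$D(t)\le\beta^2X\left(\frac1{16}+\sqrt{\frac t\beta}\right). \tag{16}$$

*Here $D$ is the upper limit, as $\Omega\to\infty$, of the distance between $\sigma_h$ and the exact Debye dynamics.*

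Multiexponential solvents are included, since several baths may share the same $s_n$.

The parameter $\beta^2X$ is smaller than the weak-coupling parameter $E_r\|s\|^2/\beta\omega_c^2$ by the factor $(\beta\omega_c)^3$. After $x$ solvent relaxation times, $t=x/\omega_c$, the growing term in Eq. (16) is

$$\beta E_r\|s\|^2\sqrt{x\beta\omega_c}.$$

It vanishes as $\omega_c\to0$ even when $E_r\gg k_BT$. No condition is placed on gaps, degeneracies or nonadiabatic couplings. At very weak coupling the bounds of Refs. [6–8] remain sharper on the relaxation time scale, where ours is of order $\sqrt g$.

The constants are small enough to be informative. The slowest and most strongly coupled pyrazine bath of Ref. [11] has $E_r=0.01314$ eV and $\omega_c=0.00397$ eV at 300 K. Couple it to the electronic gap, $s=(|2\rangle\langle2|-|1\rangle\langle1|)/2$. The weak-coupling parameter is then about 5, whereas Eq. (15) gives $g=5.4\times10^{-4}$ and $\Gamma=1.3\times10^{-4}$ eV. Equation (13) guarantees $D<0.06$ through 1 ps for any vibronic Hamiltonian.

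In Ref. [11] the baths instead couple to the vibrational coordinates. The theorem applies there in any finite basis. However, the norms of the truncated coordinates make the worst-case bound uninformative at those particular parameters.

The rate $\Gamma$ cannot be lowered appreciably by another choice of kernel. For any admissible $G$, the function $\mathrm{Im}\,G$ is supported on $t<0$, and its transform is $[\hat G(\omega)-\hat G^*(-\omega)]/2i$. Equation (4) then gives

$$\Big(\int|f|\Big)^2\ge\tfrac14\big(|\hat G(\omega)|-|\hat G(-\omega)|\big)^2=\tfrac12J(\omega)\tanh(\beta\omega/4).$$

For the Debye form at $\omega=\sqrt{\omega_c/\beta}$, the right side is $(\beta E_r\omega_c/4)[1-\mathcal O(\beta\omega_c)]$. Equation (6) attains the leading term.

### C. Failure of frozen modes

The feedback in Eq. (11) is essential. Take a two-level system with $s=\sigma_z$ and $H_S=0$, in a Debye bath with $\beta E_r=1$. Prepare either eigenstate $|\pm\rangle$ of $s$ and wait until $t_0=1/\omega_c$. Then apply a pulse taking that eigenstate to $(|+\rangle+|-\rangle)/\sqrt2$, and wait a further time $t_1=\beta/3$.

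Call a method *open loop* if it averages a linear time-local evolution over a random input, and:

- neither the law of the input nor the generator depends on the preparation or the pulse;
- the generator leaves the eigenprojectors of $s$ fixed.

TCL2-FM as written in Ref. [11] is open loop for every $\omega^*$. It remains so if the frozen disorder is replaced by moving classical noise.

**Proposition 3.** *As $\beta\omega_c\to0$, every open-loop method has trace-distance error at least $0.23$ in one of the two experiments. The error of Eq. (11) is $\mathcal O(\sqrt{\beta\omega_c})$ in both.*

*Proof.* An open-loop method predicts the same final state in both experiments.

The exact result follows from the influence functional [19], with $\mathrm{Im}\,C(t)=-E_r\omega_ce^{-\omega_ct}$ for $t>0$. The final coherences are $\frac12e^{-d\pm i\phi}$, where

$$\phi=\frac{4E_r}{\omega_c}(1-e^{-\omega_ct_0})(1-e^{-\omega_ct_1}),\qquad d=\frac4\pi\int_0^\infty d\omega\,J\coth\frac{\beta\omega}2\;\frac{1-\cos\omega t_1}{\omega^2}.$$

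Use $\coth x\le1/x+x/3$. In the first term use $1-\cos x\le x^2/2$, and in the second use $J\le2E_r\omega_c/\omega$. This gives

$$d\le \frac{4E_rt_1^2}{\beta}+\frac23\beta E_r\omega_ct_1=\frac49+\frac29\beta\omega_c .$$

Also $\phi\to\frac43(1-e^{-1})$. The two exact states are a distance $e^{-d}|\sin\phi|$ apart, and the lower limit of this distance exceeds $0.47$. A single prediction must miss one of them by at least half that amount. The last claim follows from Eq. (16). ∎

One could rebuild the TCL2 kernel to include the pulse. The unfrozen modes would then contribute to $\phi$, but the frozen ones still would not.

## IV. Application to photoisomerization quantum yields

A quantum yield is a probability $P=\mathrm{Tr}[\Pi\sigma(t_{\rm ss})]$, where $\Pi$ projects on the product and $t_{\rm ss}$ follows the initial relaxation. Its hybrid value $P_h$ satisfies

$$|P-P_h|\le D(t_{\rm ss}).$$

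Each trajectory of Eq. (11) contributes a number in $[0,1]$. The sampling standard error is therefore at most $1/(2\sqrt{N_{\rm traj}})$, at every time and coupling strength.

Now slow the Debye baths by scaling every cutoff by $\epsilon$, keeping $H_S$, $\beta$ and the $E_{r,n}$ fixed. The solvent relaxation rate is proportional to $\epsilon$. To leading order, so is the golden-rule rate across any fixed nonzero gap. The relevant time is thus $t_{\rm ss}\propto1/\epsilon$, and Eq. (16) gives

$$|P-P_h|=\mathcal O(\sqrt\epsilon). \tag{17}$$

The hybrid yield is asymptotically exact on the time scale over which the solvent relaxes and vibrational energy is lost, when modes can no longer be regarded as frozen.

The bound also allows trends to be certified. If two hybrid yields differ by more than the sum of their bounds, the exact yields are ordered the same way.

## V. Conclusion

We have replaced the frequency splitting of frozen-mode theory by an exact partition in time. The resulting equation is completely positive, includes the response of the slow solvent, and propagates only molecular operators. For Debye baths its error is governed by $E_r\omega_c/(k_BT)^2$, so a slower bath makes it more accurate.

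The result has limits. The constants involve $\|s_n\|$, and errors from basis truncation and time stepping are separate. We have found a short-ranged quantum kernel only for sums of Debye terms and their versions with a high-frequency cutoff. We make no claim for the exponential-cutoff baths of Ref. [11], including its zero-temperature rhodopsin model. We have not implemented the equation, and we do not know whether the square root in Eq. (14) is optimal for the reduced state.

## Appendix A: Bath kernels

**Existence.** Suppose $C(0)<\infty$ and $\int_0^\infty|\ln J|/(1+\omega^2)\,d\omega<\infty$. The function $\frac12J\tanh(\beta\omega/4)$ is even, integrable and satisfies the same logarithmic condition. By the Paley–Wiener factorization theorem [21], it equals $|\hat G_2|^2$ for a real $G_2\in L^2$ supported on $t<0$.

Put $\hat G_1=i\coth(\beta\omega/4)\hat G_2$. Then $G_1$ is real, and it lies in $L^2$ because $|\hat G_1|^2\le J\coth(\beta\omega/2)$. The kernel $G=G_1+iG_2$ is real for $t>0$ and satisfies Eq. (4). This construction alone does not make $f$ short-ranged.

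**Debye kernel.** Substitute $e^{\kappa t}=\cosh y$. For $t<0$ take $y=i\theta$, with $\theta$ decreasing from $\pi/2$ to $0$. For $t>0$ take $y>0$. On both pieces, Eq. (6) reads $G(t)\,dt=(c/\kappa)e^{-by}dy$. With $z=\omega/\kappa$,

$$\hat G(\omega)=\frac c\kappa\int_{i\pi/2}^{\infty}dy\,e^{-by}(\cosh y)^{-iz}.$$

In the half-strip $\mathrm{Re}\,y>0$, $0<\mathrm{Im}\,y<\pi/2$, the value of $\cosh y$ lies in the first quadrant. The power is therefore analytic and bounded there, and we may move the contour to $y=x+i\pi/2$, where $\cosh y=i\sinh x$. The substitution $p=e^{-2x}$ gives an Euler beta function,

$$\hat G(\omega)=\frac c\kappa\,e^{-i\pi b/2}\,e^{\pi z/2}\,2^{iz-1}\,\mathrm B\!\left(\frac{b+iz}2,\,1-iz\right).$$

Its gamma-function form gives $|\mathrm B|^2=4\pi z/[(b^2+z^2)\sinh\pi z]$. Hence

$$|\hat G|^2=\frac{c^2\beta\omega}{(1-e^{-\beta\omega})(\omega^2+\omega_c^2)},$$

which is Eq. (4).

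**Constants.** Since $|f|\,dv=(c/\kappa)\,d\theta$ with $\cos\theta=e^{-\kappa v}$,

$$\gamma_n=\frac{\|s_n\|c_n\beta}4,\qquad h_n(v)=\frac{2\gamma_n}\pi\arcsin e^{-\kappa v}\le\gamma_ne^{-\kappa v}.$$

The integral $\int_0^{\pi/2}\ln\cos\theta\,d\theta=-\frac\pi2\ln2$ gives $\int h_n=\gamma_n\ln2/\kappa$. This proves Eq. (15).

Next, $\int_0^wk\le(c/\kappa)\operatorname{arccosh}e^{\kappa w}\le(c/\kappa)(\kappa w+\ln2)$. Thus $q'(w)\le(4\Gamma/\pi^2)(\kappa w+\ln2)^2$, and

$$\int\varphi_nq=\int h_nq'\le\frac{2\,(2+2\ln2+\ln^22)}{\pi^3}\,\beta\Gamma\gamma_n<\frac\beta4\,\Gamma\gamma_n .$$

So $\tau=\beta/4$ satisfies both conditions on $\tau$ strictly.

**Removing the cutoff.** As $\Omega\to\infty$, $G_\Omega\to G$ in $L^1$ with weight $1+|t|$. Hence $h_n(0)$, $\int h_n$ and $\int h_nq'$ all converge. Also $C_\Omega\to C$ in $L^1$. The Wick-expanded Dyson series for $\sigma(t)$ converges absolutely for integrable $C$ and is continuous in that norm. The exact states therefore converge too, and Corollary 2 follows from Eq. (14).

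## Appendix B: Proof of Theorem 1

We purify the initial state if necessary and identify Fock space with the square-integrable functions of the records $W_n$. The vacuum is the constant function 1. Vector norms and inner products include the average over records.

Let $P_t$ project the fields at $u>t$ onto their vacuum. It acts as the conditional expectation given the record up to $t$, and it commutes with $U(t)$, $S_n(t)$ and $K_n(t,u)$. We use two standard results [22]:

- The Clark–Ocone formula, $P_tx=P_{t'}x+\sum_m\int_{t'}^tP_ua_m(u)x\,dW_m(u)$, in which $a_m(u)$ acts as the derivative with respect to $dW_m(u)$.
- Its consequence, the Gaussian Poincaré inequality: a variance is at most the integrated mean square of these derivatives.

### 1. Field amplitudes

The propagator $U(t)$ commutes with the fields at $u>t$. In the frame of $U$, the exact state therefore obeys

$$i\dot\Psi=\sum_nS_n(t)F_n(t)\Psi .$$

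Call its propagator $\mathcal U$. The $j$th Dyson term has at most $j$ quanta at $u>t$ and norm at most $(\text{const}\cdot t)^j/\sqrt{j!}$, which justifies the field manipulations below.

Commuting an annihilator back to the initial vacuum gives, for $u\ge t$,

$$a_n(u)\Psi(t)=-i\int_0^tdt'\,f_n(u-t')\,\mathcal U(t,t')S_n(t')\Psi(t').$$

The right side is continuous in $u$. Applying the formula once and twice gives

$$\|a_n(u)\Psi\|\le h_n(u-t),\qquad \|a_m(u')a_n(u)\Psi\|\le h_n(u-t)h_m(u'-t). \tag{B1}$$

The same contraction toward the past underlies the estimates of Ref. [6].

Define $\psi=P_t\Psi$, $\psi_n(u)=P_ta_n(u)\Psi$ and $\psi_{nm}(u,u')=P_ta_m(u')a_n(u)\Psi$. The weight outside the vacuum is at most the mean number of quanta, so

$$\|\Psi-\psi\|^2\le\sum_n\int h_n^2\le g. \tag{B2}$$

### 2. Exact stochastic equations

For $x(t)=x(0)+\int_0^t\dot x$, apply the Clark–Ocone formula to $x(0)$ and to each $\dot x(t')$, and exchange the integrals. This gives

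$$d(P_tx)=P_t\dot x\,dt+\sum_mP_ta_m(t)x\,dW_m .$$

Take $x=\Psi$ and $x=a_n(u)\Psi$, and use $P_ta_m^\dagger(u')=0$ for $u'>t$. Then

$$d\psi=\mu\,dt+\sum_m\psi_m(t)\,dW_m,$$

$$d\psi_n(u)=\big[-if_n(u-t)S_n\psi+\mu_n(u)\big]dt+\sum_m\psi_{nm}(u,t)\,dW_m,$$

where

$$\mu=-i\sum_mS_m\int_0^\infty dv\,f_m^*(v)\,\psi_m(t+v).$$

The term $\mu_n(u)$ is the same expression with $\psi_{nm}(u,t+v)$ in place of $\psi_m(t+v)$.

Note that $\int\varphi_mh_m=h_m(0)^2/2$ and $\|K_n(t,u)\|\le h_n(u-t)$. Together with Eq. (B1), these imply

$$\|\mu\|\le\tfrac12\Gamma,\quad \|\mu_n(u)\|\le\tfrac12\Gamma h_n(u-t),\quad \|\Theta\|\le\tfrac12\Gamma,\quad \|A\|\le\Gamma .$$

### 3. Closure

Let $R_n(t,u)=\psi_n(u)-K_n(t,u)\psi$, which vanishes at $t=0$. The terms containing $f_n(u-t)$ cancel in $dR_n$, leaving

$$R_n(t,u)=\int_0^t[\mu_n(u)-K_n\mu]\,dt'+Z_n(t,u),\qquad Z_n=\sum_m\int_0^te_{nm}\,dW_m(t').$$

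Here $e_{nm}=\psi_{nm}(u,t')-K_n(t',u)\psi_m(t')$, so

$$\sum_m\|e_{nm}\|^2\le4\Gamma h_n(u-t')^2. \tag{B3}$$

The ordinary integral has norm at most $\Gamma\int h_n\le g\gamma_n$. The Itô isometry gives

$$\|Z_n(t,u)\|^2\le4g\gamma_nh_n(u-t).$$

By Eq. (9), $\mu=-\Theta\psi+r_0$, with

$$r_0=-i\sum_nS_n\int_0^\infty dv\,f_n^*(v)R_n(t,t+v).$$

Using $\int\varphi_nh_n^{1/2}\le\frac23\gamma_n^{3/2}$, we obtain

$$\|R_n(t,t)\|\le\gamma_n(2\sqrt g+g),\qquad \|r_0\|\le\Gamma\big(\tfrac43\sqrt g+g\big). \tag{B4}$$

### 4. Restoring the norm

The following correction plays the role of the near-identity transformation of Ref. [6]. Let

$$M(t)=\sum_n\int_t^\infty du\,K_n^\dagger(t,u)K_n(t,u).$$

Then $M(0)=0$ and $\|M\|\le g$. Differentiation gives $\dot M=\Theta+\Theta^\dagger-\sum_nL_n^\dagger L_n$, and so $A=\dot M/2-\Theta$.

Set $\delta=(1+M/2)\psi-\Phi$. Then $\delta(0)=0$ and

$$d\delta=(A\delta+r)\,dt+\sum_n(L_n\delta+\rho_n)\,dW_n,$$

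$$r=r_0+\tfrac12(M\mu-AM\psi),\qquad \rho_n=R_n(t,t)+\tfrac12\big(M\psi_n(t)-L_nM\psi\big).$$

From Eq. (B4),

$$\|r\|\le\Gamma\big(\tfrac43\sqrt g+\tfrac74g\big),\qquad \|\rho_n\|\le2\gamma_n(\sqrt g+g). \tag{B5}$$

Because $A+A^\dagger+\sum_nL_n^\dagger L_n=0$, Itô's formula gives

$$\frac d{dt}\|\delta\|^2=2\,\mathrm{Re}\Big\langle\delta,\;r+\sum_nL_n^\dagger\rho_n\Big\rangle+\sum_n\|\rho_n\|^2. \tag{B6}$$

To relate $\delta$ to $D$, let $O$ be a system observable with $\|O\|\le1$. The operator $U^\dagger OU$ commutes with $P_t$, so it has no matrix element between $\psi$ and $\Psi-\psi$. By Eq. (B2),

$$|\mathrm{Tr}\,O(\sigma-\sigma_h)|\le g+2\|\psi-\Phi\|.$$

Since $\|\psi-\Phi\|\le\|\delta\|+g/2$, we have

$$D\le g+\|\delta\|. \tag{B7}$$

### 5. Proof of Eq. (13)

For $g\le1/9$, Eq. (B5) gives

$$\Big\|r+\sum_nL_n^\dagger\rho_n\Big\|\le\Gamma\big(\tfrac{10}3\sqrt g+\tfrac{15}4g\big)\le5\sqrt g\,\Gamma,\qquad \sum_n\|\rho_n\|^2\le\tfrac{64}9g\Gamma .$$

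Thus $y=\|\delta\|^2$ obeys $\dot y\le10\sqrt g\,\Gamma\sqrt y+9g\Gamma$. For every $\varepsilon>0$, the function $(\varepsilon+3\sqrt{g\Gamma t}+5\sqrt g\,\Gamma t)^2$ is a supersolution. Letting $\varepsilon\to0$ and using Eq. (B7) proves Eq. (13).

### 6. Proof of Eq. (14)

It suffices to show $\|\delta\|^2\le64g\Gamma t$ for as long as $\|\delta\|\le1$. If $\|\delta\|$ reaches 1, the claimed bound exceeds 1 from then on and is trivial.

The only terms of order $\sqrt g$ in $r+\sum_nL_n^\dagger\rho_n$ are

$$\sum_n\Big[-iS_n\int_0^\infty dv\,f_n^*(v)Z_n(t,t+v)+L_n^\dagger Z_n(t,t)\Big]. \tag{B8}$$

The rest has norm at most $\frac{15}4g\Gamma$. We therefore need to estimate $\langle T\delta(t),Z_n(t,u)\rangle$ for $T=S_n(t)$ and $T=L_n(t)$. Write $T_0=\|s_n\|$ or $T_0=\gamma_n$, respectively. The idea is that $Z_n$ is built from recent noise, on which $T\delta$ depends only weakly.

For $0\le w\le t$, let $V(w)=\|(1-P_{t-w})T\delta(t)\|^2$. We bound it in two pieces.

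*Change in $\delta$.* By Eq. (B5), the drift of $\delta$ has norm at most $2\Gamma$. Its noise coefficients have total squared norm at most $4\Gamma$. Hence

$$\|\delta(t)-\delta(t-w)\|\le\min\big\{2,\;2\Gamma w+2\sqrt{\Gamma w}\big\}\le4\sqrt{\Gamma w}.$$

*Dependence of $T$ on recent noise.* By Duhamel's formula, for $t'\le t$ the derivative of $U(t')$ with respect to $dW_m(u')$ has norm at most $\|s_m\|\int_0^{t-u'}|k_m|$. The derivative of $T$ is at most $2T_0$ times this. Condition on the record up to $t-w$, which fixes $\delta(t-w)$, and apply the Poincaré inequality:

$$\|(1-P_{t-w})T\delta(t-w)\|\le2T_0\sqrt{q(w)}.$$

Combining the two pieces gives $\sqrt{V(w)}\le T_0\big(4\sqrt{\Gamma w}+2\sqrt{q(w)}\big)$. We have $\int w\,\varphi_n(w)\,dw=\int h_n\le\tau\gamma_n$, and by hypothesis $\int\varphi_nq\le g\gamma_n$. Minkowski's inequality therefore gives

$$\int_0^tV'h_n=\int_0^\infty dw\,\varphi_n(w)\,V(\min\{w,t\})\le36\,T_0^2\,g\gamma_n .$$

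In the martingale representation of $T\delta(t)$, the squared norm of the integrand at time $t-w$ is $V'(w)$. The Itô isometry, Eq. (B3) and the Cauchy–Schwarz inequality then give

$$\begin{aligned}
|\langle T\delta,Z_n\rangle|&\le2\sqrt\Gamma\int_0^t\sqrt{V'}\,h_n\\
&\le2\Big(\Gamma\int_0^\infty h_n\Big)^{1/2}\Big(\int_0^tV'h_n\Big)^{1/2}\le12\,T_0\,g\gamma_n .
\end{aligned}$$

The inner product of $\delta$ with Eq. (B8) is thus at most $24g\Gamma$ in modulus. Equation (B6) becomes

$$\frac d{dt}\|\delta\|^2\le\Big[2\big(24+\tfrac{15}4\big)+\tfrac{64}9\Big]g\Gamma<64\,g\Gamma .$$

Integrating and using Eq. (B7) proves Eq. (14). ∎
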